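\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\oD}{\overline{D}}
\newcommand{\dimM}{\overline{\dim}_M}
\newcommand{\dimS}{\overline{\dim}{}_A^{\,\theta}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Holomorphic motions, the Assouad spectrum and disk packings}
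\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all functions that occur as the upper Assouad spectrum of a bounded set under a holomorphic motion. This contains the theorem of Menssen and Younsi on the inf-harmonicity of the reciprocal of quasi-Assouad dimension, and it gives the converse, for both quasi-Assouad and upper Minkowski dimension. For Assouad dimension the converse has a sharp threshold. It holds for all functions with values in $[s,2]$ exactly when some disk packing has a residual set of Assouad dimension at most $s$. The same threshold decides when Astala's distortion bound is attained by Assouad dimension.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\hC$ is the Riemann sphere, $D(z,r)$ and $\oD(z,r)$ are the open and closed disks with center $z$ and radius $r$, and $\mD:=D(0,1)$.

\begin{definition}
A \textit{holomorphic motion} of $E\subset\hC$ is a family of injections $f_\lambda:E\to\hC$, $\lambda\in\mD$, such that $f_0$ is the identity and $\lambda\mapsto f_\lambda(z)$ is holomorphic for every $z\in E$. We write $E_\lambda:=f_\lambda(E)$.
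\end{definition}

The notion is due to Ma\~n\'e, Sad and Sullivan \cite{MSS83}. By S{\l}odkowski's theorem \cite{Sl91}, a motion of $E$ is always the restriction of a motion of $\hC$. Unless stated otherwise, our motions are therefore defined on $\hC$, and they are normalized to fix $0,1,\infty$. Since Astala's work \cite{As94} on quasiconformal distortion, it has been natural to ask the following.

\begin{question}\label{Q:main}
Given a notion of dimension, which functions on $\mD$ have the form $\lambda\mapsto\dim E_\lambda$?
\end{question}

Fuhrer, Ransford and Younsi \cite{FRY23} found the relevant class of functions.

\begin{definition}
A function $u:\mD\to[0,\infty)$ is \textit{inf-harmonic} if it is the pointwise infimum of a family of harmonic functions.
\end{definition}

They proved that $d:\mD\to(0,2]$ is the packing dimension of a moving set if and only if $1/d$ is inf-harmonic. For the upper Minkowski dimension $\dimM$ they proved that this condition is necessary. Ransford and Younsi \cite{RY26} have since shown that it is not necessary for the Hausdorff and lower Minkowski dimensions. Our starting point is the following result \cite[Theorem 1.9]{MY26} on the quasi-Assouad dimension $\dim_{qA}$ of L\"u and Xi \cite{LX16}.

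\begin{theorem}[Menssen--Younsi]\label{T:MY}
If a bounded set $E\subset\mC$ moves under a holomorphic motion, then $\dim_{qA}E_\lambda$ either vanishes identically or has an inf-harmonic reciprocal.
\end{theorem}

No converse is given in \cite{MY26}. That paper records Question \ref{Q:main} as open for $\dimM$, and it asks whether Theorem \ref{T:MY} holds for the Assouad dimension $\dim_A$.

The dimensions $\dimM$ and $\dim_{qA}$ are the limits, as $\theta\to0$ and $\theta\to1$, of the upper Assouad spectrum $\dimS$ \cite{FY18,FHHTY19}. Its quasiconformal distortion was estimated by Chrontsios Garitsis and Tyson \cite{CGT23}. Our first main result answers Question \ref{Q:main} for the whole spectrum at once. We use the conventions $1/0=\inf\emptyset=\infty$.

\begin{theorem}\label{T:spectrum}
For a function $d:\mD\times(0,1)\to[0,2]$, the following are equivalent.
\begin{enumerate}[\normalfont(i)]
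\item There are a holomorphic motion and a non-empty bounded set $E\subset\mC$ such that $\dimS E_\lambda=d(\lambda,\theta)$ for all $\lambda$ and $\theta$.
\item There is a family $\mathcal H$ of pairs $(a,b)$ of harmonic functions on $\mD$, with $a\ge0$ and $b\ge1/2$, such that for all $\lambda$ and $\theta$
\begin{equation}\label{E:formula}
\frac1{d(\lambda,\theta)}=\inf_{(a,b)\in\mathcal H}\max\bigl\{b(\lambda),\,(1-\theta)(a(\lambda)+b(\lambda))\bigr\}.
\end{equation}
\end{enumerate}
The set in {\normalfont(i)} can be taken compact and countable.
\end{theorem}

Letting $\theta\to1$ in \eqref{E:formula} gives Theorem \ref{T:MY}. We also obtain its converse, jointly with the converse for Minkowski dimension.

\begin{corollary}\label{C:ends}
Let $d_0,d_1:\mD\to(0,2]$. There are a holomorphic motion and a compact set $E\subset\mC$ with
\[
\dimM E_\lambda=d_0(\lambda),\qquad \dim_{qA}E_\lambda=d_1(\lambda)\qquad(\lambda\in\mD)
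\]
if and only if $d_0\le d_1$ and both $1/d_0$ and $1/d_1$ are inf-harmonic.
\end{corollary}

Inf-harmonicity fails at every intermediate value of $\theta$. The single pair $a=\frac{\theta}{1-\theta}(1+\re\lambda)$, $b=1$ gives $1/\dimS E_\lambda=\max\{1,1+\theta\re\lambda\}$, which violates the minimum principle.

For Assouad dimension there is a further obstruction, of a geometric kind.

\begin{definition}
A \textit{disk packing} is a family of at least two pairwise disjoint open disks $D_j\subset\mD$. Its \textit{residual set} is $G:=\overline{\mD}\setminus\bigcup_jD_j$. We let $\gamma$ be the infimum of $\dim_AG$ over all disk packings.
\end{definition}

It is known that $1<\gamma<1.31$. The lower bound follows from the theorem of Maio and Ntalampekos \cite{MN22}, extending work of Larman \cite{La67}, that the Hausdorff dimensions of residual sets are bounded away from $1$. The upper bound comes from the Apollonian gasket, whose Assouad dimension is $1.305\ldots$ \cite{Fr19}.

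Suppose that $d:\mD\to(0,2)$ has an inf-harmonic reciprocal. Then $v:=1/d-1/2$ satisfies Harnack's inequality
\begin{equation}\label{E:harnack}
v(\lambda_1)\le\frac{1+\varrho}{1-\varrho}\,v(\lambda_0),\qquad \varrho:=\Bigl|\frac{\lambda_1-\lambda_0}{1-\overline{\lambda_0}\lambda_1}\Bigr|.
\end{equation}
We call such a function $d$ \textit{extremal} if equality holds for some $\lambda_0\ne\lambda_1$. Our second main result consists of the next two theorems.

\begin{theorem}\label{T:necessary}
Let a bounded set $E\subset\mC$ with $\dim_AE>0$ move under a holomorphic motion, and put $d(\lambda):=\dim_AE_\lambda$. Then $1/d$ is inf-harmonic. If $d$ is extremal, then for each $\lambda\in\mD$ some disk packing has a residual set $G$ with $\dim_AG\le d(\lambda)$, and so $d\ge\gamma$ on all of $\mD$.
\end{theorem}

The first assertion, asked for in \cite[Question 1.11]{MY26}, is a quick by-product of the proof of Theorem \ref{T:spectrum}. The substance is in the second assertion, and the next theorem shows that it is sharp.

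\begin{theorem}\label{T:sufficient}
Let $d:\mD\to(0,2]$ have an inf-harmonic reciprocal. Suppose either that $\sup d<2$, or that $\inf d\ge\dim_AG$ for the residual set $G$ of some disk packing. Then there are a holomorphic motion and a compact set $E\subset\mC$ with $\dim_AE_\lambda=d(\lambda)$ for all $\lambda\in\mD$.
\end{theorem}

Together these theorems give the exact range $[s,2]$ in which the converse holds. They also tell us when Astala's inequality, proved for Assouad dimension in \cite[Theorem 1.2]{CGT23}, can be an equality. For Hausdorff dimension this can happen in every dimension \cite{As94}.

\begin{corollary}\label{C:threshold}
Let $s\in(0,2)$, $k\in(0,1)$ and $K:=(1+k)/(1-k)$. The following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item Every $d:\mD\to[s,2]$ with inf-harmonic reciprocal is the Assouad dimension of a compact set under a holomorphic motion.
\item There are a compact set $E$ with $\dim_AE=s$ and a $k$-quasiconformal map $F:\mC\to\mC$ such that
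\[
\frac1{\dim_AF(E)}-\frac12=\frac1K\Bigl(\frac1s-\frac12\Bigr).
\]
\item Some disk packing has a residual set of Assouad dimension at most $s$.
\end{enumerate}
In particular, all three hold for $s>\gamma$ and fail for $s<\gamma$.
\end{corollary}

Our answer to Question \ref{Q:main} for Assouad dimension is not complete. We do not classify the non-extremal functions with $\sup d=2$ and $\inf d\le\gamma$, although we show in Section \ref{S:necessary} that some of them do not occur. Nor do we compute $\gamma$ here, or decide whether the infimum defining it is attained.

Section \ref{S:prelim} collects background. In Section \ref{S:exponents} we attach harmonic functions to a moving set, and in Section \ref{S:spectrum} we prove Theorem \ref{T:spectrum} and Corollary \ref{C:ends}. Section \ref{S:paraboloids} contains the rigidity argument that produces disk packings. Theorems \ref{T:necessary} and \ref{T:sufficient} are proved in Sections \ref{S:necessary} and \ref{S:sufficient}, and Corollary \ref{C:threshold} in Section \ref{S:qc}.

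\section{Preliminaries}\label{S:prelim}

We write $\#X$ for cardinality and $|X|$ for area. Integrals in which no measure is indicated are with respect to area. The value of a constant $C$ may change from line to line.

\subsection{Holomorphic motions and quasiconformal mappings}

A quasiconformal map is \textit{$k$-quasiconformal} if its Beltrami coefficient has $L^\infty$ norm at most $k$. We use the following facts from \cite[Chapters 3 and 12]{AIM09}. In a holomorphic motion, $f_\lambda$ is $|\lambda|$-quasiconformal, its Beltrami coefficient $\mu_\lambda\in L^\infty$ is holomorphic in $\lambda$, and $f_\lambda(z)$ is jointly continuous. Every $k$-quasiconformal map fixing $0,1,\infty$ equals $f_k$ for some motion. By quasisymmetry, for each $p<1$ there is $C_p$ such that for $|\lambda|\le p$
\begin{equation}\label{E:qs}
|z_1-z_0|\le|z_2-z_0|\implies|f_\lambda(z_1)-f_\lambda(z_0)|\le C_p|f_\lambda(z_2)-f_\lambda(z_0)|.
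\end{equation}

The derivative $\mu:=\partial_\lambda\mu_\lambda|_{\lambda=0}$ satisfies $\|\mu\|_\infty\le1$, and the first variation formula \cite[Chapter V]{Ah06} reads
\[
\partial_\lambda f_\lambda(z)\big|_{\lambda=0}=-\frac1\pi\int_\mC\mu(w)\Bigl(\frac1{w-z}-\frac z{w-1}+\frac{z-1}w\Bigr).
\]
Hence, for distinct $z,z^*\in\mC$,
\begin{equation}\label{E:variation}
\partial_\lambda\log\bigl(f_\lambda(z)-f_\lambda(z^*)\bigr)\big|_{\lambda=0}
=-\frac1\pi\int_\mC\mu(w)\Bigl(\frac1{(w-z)(w-z^*)}-\frac1{w(w-1)}\Bigr).
\end{equation}

\subsection{Assouad dimension and the Assouad spectrum}

See \cite{Fr21} for a full account. Let $N_r(X)$ be the least number of closed disks of radius $r$ that cover $X$. A set is \textit{$r$-separated} if its points are at mutual distance at least $r$. A maximal $r$-separated subset of $X$ has between $N_r(X)$ and $9N_r(X)$ points.

\begin{definition}
A set $X\subset\mC$, possibly unbounded, is \textit{$(C,t)$-homogeneous} if
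\begin{equation}\label{E:homog}
N_r\bigl(X\cap\oD(z,R)\bigr)\le C(R/r)^t
\end{equation}
for all $z\in\mC$ and $0<r\le R$. The \textit{Assouad dimension} $\dim_AX$ is the infimum of those $t\ge0$ for which this holds with some $C$. For bounded $X$ and $\theta\in(0,1)$, the \textit{upper Assouad spectrum} $\dimS X$ is defined in the same way, with \eqref{E:homog} required only when $r<1$ and $R\ge r^\theta$.
\end{definition}

Since $X$ is bounded, adding the customary restriction $R<1$ does not change $\dimS X$. The spectrum is non-decreasing in $\theta$, and $\dim_{qA}X$ is by definition its limit as $\theta\to1$. It lies between $\dimM X$ and $\dimM X/(1-\theta)$, so its limit as $\theta\to0$ is $\dimM X$.

\begin{lemma}\label{L:lower}
Let $X$ be bounded and let $N_n\to\infty$. Suppose that $X$ contains an $r_n$-separated set of $N_n^{1-o(1)}$ points lying in a disk of radius $R_n$, where $R_n/r_n\le N_n^{b+o(1)}$. Then $b\ge1/\dim_AX$. If also $1/r_n\le N_n^{a+b+o(1)}$, then
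\[
\max\{b,(1-\theta)(a+b)\}\ge1/\dimS X\qquad(0<\theta<1).
\]
\end{lemma}

\begin{proof}
Note that $r_n\to0$ and $R_n/r_n\to\infty$. Apply \eqref{E:homog} with $r=r_n$, taking $R=R_n$ for the first claim and $R=\max\{R_n,r_n^\theta\}$ for the second.
\end{proof}

The M\"obius invariance in the next lemma is known \cite{Lu98}.

\begin{lemma}\label{L:annuli}
Let $t>0$. If the sets $X\cap\{2^{m-1}\le|z|\le2^m\}$, $m\in\mZ$, are all $(C,t)$-homogeneous, then $\dim_AX\le t$. Consequently, M\"obius transformations preserve Assouad dimension, the point $\infty$ being disregarded.
\end{lemma}

\begin{proof}
A disk of radius $R$ meets a bounded number of the annuli with $2^m>R$. Those with $r<2^m\le R$ contribute at most $\sum C(2^m/r)^t\le C'(R/r)^t$ to $N_r$, and the others lie in $\oD(0,r)$. For the last claim it suffices to consider $1/z$. On each annulus this map is a similarity composed with a uniformly bi-Lipschitz map.
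\end{proof}

\section{Harmonic exponents of a moving set}\label{S:exponents}

Fix a holomorphic motion and a bounded set $E\subset\mC$. As in \cite{FRY23,MY26}, we look for majorants of the reciprocal dimension that touch it at a given point. We build them from nearest neighbors, keeping track of two scales separately.

For each finite set $P\subset E$ with $N\ge2$ points, choose $x,y\in P$ with $|x-y|=\diam P$. For each $z\in P$ choose a nearest point $z^*\in P\setminus\{z\}$. Define harmonic functions
\[
a_P(\lambda):=\frac{-\log|f_\lambda(x)-f_\lambda(y)|}{\log N},\qquad
b_{P,z}(\lambda):=\frac1{\log N}\log\Bigl|\frac{f_\lambda(x)-f_\lambda(y)}{f_\lambda(z)-f_\lambda(z^*)}\Bigr|.
\]
By \eqref{E:qs}, for $|\lambda|\le p$ we have, with constants depending only on $p$,
\begin{equation}\label{E:sizes}
\diam f_\lambda(P)\asymp N^{-a_P(\lambda)},\qquad
\dist\bigl(f_\lambda(z),f_\lambda(P\setminus\{z\})\bigr)\asymp N^{-a_P(\lambda)-b_{P,z}(\lambda)}.
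\end{equation}
The sets $E_\lambda$, $|\lambda|\le p$, are uniformly bounded. Thus $a_P$ and $b_{P,z}$ are at least $-C/\log N$ on $\oD(0,p)$, with $C$ independent of $P$ and $z$.

\begin{definition}
A harmonic function $b$ on $\mD$ is an \textit{exponent} if there are finite sets $Q_n\subset P_n\subset E$ such that $\#P_n\to\infty$, $\log\#Q_n/\log\#P_n\to1$ and
\[
\max_{z\in Q_n}|b_{P_n,z}-b|\to0\quad\text{locally uniformly on }\mD.
\]
If in addition $a_{P_n}\to a$ locally uniformly, then $(a,b)$ is an \textit{exponent pair}.
\end{definition}

\begin{lemma}\label{L:exponents}
For all $\lambda\in\mD$ and $\theta\in(0,1)$,
\[
\frac1{\dim_AE_\lambda}=\inf_b b(\lambda),\qquad
\frac1{\dimS E_\lambda}=\inf_{(a,b)}\max\bigl\{b(\lambda),(1-\theta)(a(\lambda)+b(\lambda))\bigr\},
\]
the infima being over all exponents and all exponent pairs respectively. Each infimum is attained when it is finite. Every exponent pair satisfies $a\ge0$ and $b\ge1/2$.
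\end{lemma}

\begin{proof}
By \eqref{E:sizes}, Lemma \ref{L:lower} applies to the sets $f_\lambda(Q_n)\subset E_\lambda$. This gives the inequality $\le$ in both formulas, and in particular $b\ge1/2$. The lower bound on $a_P$ gives $a\ge0$.

Suppose that $d_0:=\dim_AE_{\lambda_0}>0$, and let $0<t_n<d_0$ with $t_n\to d_0$. For each $n$ there is a set $P_n\subset E$ whose image $f_{\lambda_0}(P_n)$ is $r_n$-separated and lies in a disk of radius $R_n\ge r_n$, and such that $N_n:=\#P_n>n(R_n/r_n)^{t_n}$. By \eqref{E:sizes},
\begin{equation}\label{E:touch}
b_{P_n,z}(\lambda_0)\le\frac{\log(R_n/r_n)+C}{\log N_n}\le\frac1{d_0}+o(1)\qquad(z\in P_n).
\end{equation}
The functions $b_{P_n,z}$ are also locally uniformly bounded below. By Harnack's inequality they form a relatively compact subset of $C(\mD)$, which we equip with a metric for locally uniform convergence.

For each $m$, split this subset into finitely many classes, say $k_m$, of diameter less than $1/m$. Choose $n_m\ge m$ with $k_m\le N_{n_m}^{1/m}$. There is a set $Q_{n_m}\subset P_{n_m}$ of at least $N_{n_m}^{1-1/m}$ points $z$ for which the functions $b_{P_{n_m},z}$ lie in a single class. Along a subsequence these classes converge to a harmonic function $b$. It is an exponent, and $b(\lambda_0)\le1/d_0$.

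If $d_0:=\dimS E_{\lambda_0}>0$, we argue in the same way, now with $R_n\ge r_n^\theta$. Then $(1-\theta)\log(1/r_n)\le\log(R_n/r_n)$, so in addition to \eqref{E:touch} we have
\[
(1-\theta)\bigl(a_{P_n}(\lambda_0)+b_{P_n,z}(\lambda_0)\bigr)\le1/d_0+o(1).
\]
In particular $a_{P_n}(\lambda_0)$ is bounded above, and a further subsequence of $(a_{P_n})$ converges locally uniformly. The resulting pair attains the value $1/d_0$ at $(\lambda_0,\theta)$.
\end{proof}

\begin{remark}
If $E\subset\mR$ and $f_{\bar\lambda}(\bar z)=\overline{f_\lambda(z)}$, then every $a_P$ and $b_{P,z}$ is invariant under $\lambda\mapsto\bar\lambda$. The lemma therefore also contains the symmetric version \cite[Theorem 1.13]{MY26} of Theorem \ref{T:MY}.
\end{remark}

\section{Proof of Theorem \ref{T:spectrum}}\label{S:spectrum}

Lemma \ref{L:exponents} shows that (i) implies (ii). For the converse we use self-similar sets with holomorphic ratios, as in \cite{As94,FRY23}. We stop each construction after finitely many steps and shrink it at a rate prescribed by $a$.

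\begin{proof}[Proof that {\normalfont(ii)} implies {\normalfont(i)}]
If $\mathcal H$ is empty, take $E=\{0\}$. Otherwise, since $C(\mD)^2$ is a separable metric space, we may replace $\mathcal H$ by a countable dense subfamily. List it as $(a_j,b_j)_{j\ge1}$, with each pair repeated infinitely often. Let $\alpha_j,\beta_j$ be holomorphic with real parts $a_j,b_j$, and put
\[
\sigma_j:=2^{-j^2-2}\,4^{-j^3\alpha_j},\qquad \rho_j:=\tfrac18\,4^{-j\beta_j}.
\]
Then $|\sigma_j|\le2^{-j^2-2}$ and $|\rho_j|\le2^{-j-3}$. Let $\Gamma_j$ consist of the $4^j$ points of the square lattice $2^{-j-1}\mZ^2$ in $[0,1/2)^2\subset\mC$, and define
\[
X_j(\lambda):=\Bigl\{2^{-j}+\sigma_j(\lambda)\sum_{n=0}^{j^2-1}w_n\rho_j(\lambda)^n:\ w_n\in\Gamma_j\Bigr\}.
\]

For $0\le n\le j^2$, a \textit{cylinder of level $n$} is a subset of $X_j(\lambda)$ obtained by fixing the first $n$ digits. It lies in a disk of radius $\ell_n:=|\sigma_j||\rho_j|^n$, because any sum $\sum w_m\rho_j^m$ has modulus less than $1$. Two points whose digits first differ at index $m$ are at distance at least
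\[
\ell_m(2^{-j-1}-2|\rho_j|)\ge2\ell_{m+1}.
\]
Hence distinct cylinders of level $n$ are at distance at least $2\ell_n$, and distinct digit strings give distinct points. Moreover, the sets $X_j(\lambda)$ lie in the disks $\oD(2^{-j},2^{-j-2})$, which are disjoint and omit $0$ and $1$. Thus
\[
E_\lambda:=\{0\}\cup\bigcup_jX_j(\lambda)
\]
is a holomorphic motion of a countable compact set. By S{\l}odkowski's theorem it extends to a normalized motion of $\hC$.

Fix $\lambda$ and $\theta$, and write $d:=d(\lambda,\theta)>0$. All functions below are evaluated at $\lambda$.

\emph{Lower bound.} Let $j\to\infty$ through the indices at which $(a_j,b_j)$ equals a given pair $(a,b)$. The set $X_j$ has $N=4^{j^3}$ points, is $\ell_{j^2}$-separated, and lies in a disk of radius $\ell_0$. Here $\ell_0=N^{-a+o(1)}$ and $\ell_{j^2}=N^{-a-b+o(1)}$. Lemma \ref{L:lower} and \eqref{E:formula} give $\dimS E_\lambda\ge d$.

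\emph{Upper bound.} Let $r<1$ and let $B$ be a closed disk of radius $R\ge r^\theta$. We claim that
\begin{equation}\label{E:piece}
N_r(X_j\cap B)\le16^j(R/r)^d.
\end{equation}
Let $n$ be the least level with $\ell_n\le r$, or $n:=j^2$ if there is none. Define $m\le n$ in the same way using $R$. Each cylinder of level $n$ is covered by one disk of radius $r$. By \eqref{E:formula}, one of the following two cases occurs.

Suppose that $b_jd\ge1$. The disk $B$ meets at most one cylinder of level $\max\{m-1,0\}$, so $N_r(X_j\cap B)\le4^{j(n-m+1)}$. This proves \eqref{E:piece} if $n=m$. If $n>m$, then $R/r\ge\ell_m/\ell_{n-1}\ge4^{jb_j(n-m-1)}$, and \eqref{E:piece} follows again.

Suppose instead that $(1-\theta)(a_j+b_j)d\ge1$. We have $N_r(X_j)\le4^{jn}$, so we may assume $n\ge1$. Since $j(n-1)\le j^3$, we have $r<\ell_{n-1}\le4^{-j(n-1)(a_j+b_j)}$. Therefore $4^{j(n-1)}\le r^{-(1-\theta)d}\le(R/r)^d$, and the claim is proved.

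Put $L:=\log_2(1/r)$. The origin and all $X_j$ with $j\ge L+1$ lie in $\oD(0,r)$. Each $X_j$ with $j\ge\sqrt L$ is covered by one disk of radius $r$. Applying \eqref{E:piece} to the remaining pieces, we get
\[
N_r(E_\lambda\cap B)\le(L+2)\,16^{\sqrt L}(R/r)^d.
\]
Since $R/r\ge2^{(1-\theta)L}$, the right side is at most $C_\varepsilon(R/r)^{d+\varepsilon}$ for every $\varepsilon>0$. Hence $\dimS E_\lambda\le d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:ends}]
The maximum in \eqref{E:formula} decreases to $b$ as $\theta\to1$, and it lies between $(1-\theta)(a+b)$ and $a+b$. Hence
\[
1/\dim_{qA}E_\lambda=\inf_{\mathcal H}b(\lambda),\qquad 1/\dimM E_\lambda=\inf_{\mathcal H}(a+b)(\lambda).
\]
This proves necessity. For sufficiency, let $\mathcal H$ consist of all pairs $(0,g)$ and $(g,b)$, where $g\ge1/d_0$ and $b\ge1/d_1$ are harmonic. As $d_0\le d_1$, the two infima are $1/d_1$ and $1/d_0$.
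\end{proof}

\section{Touching paraboloids and disk packings}\label{S:paraboloids}

Let $\phi\not\equiv-\infty$ be subharmonic on $\mC$, with Riesz measure $\nu:=\Delta\phi/2\pi\ne0$, and let $S$ be the support of $\nu$. Off $S$ the function $q:=2\,\partial^2\phi/\partial w^2$ is holomorphic, and the Hessian of $\phi$ has eigenvalues $\pm\kappa$, where $\kappa:=|q|$. For $w\notin S$, let $\tau(w)$ be the least $t\in[0,\infty]$ such that
\begin{equation}\label{E:paraboloid}
\phi(\zeta)\le\phi(w)+\nabla\phi(w)\cdot(\zeta-w)+\tfrac t2|\zeta-w|^2\qquad\text{for all }\zeta\in\mC.
\end{equation}
The function $\tau$ is lower semicontinuous, and $\kappa\le\tau$. Averaging \eqref{E:paraboloid} over the circle $|\zeta-w|=e\rho$ and using Jensen's formula gives
\begin{equation}\label{E:mass}
\nu(D(w,\rho))\le4\tau(w)\rho^2\qquad(\rho>0).
\end{equation}
In particular $\tau>0$.

For $\phi(\zeta)=\log|\zeta|$, the inequality \eqref{E:paraboloid} with $t=|w|^{-2}$ is the elementary bound
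\begin{equation}\label{E:log}
\log|\zeta|\le\log|w|+\tfrac12\bigl(|\zeta|^2/|w|^2-1\bigr).
\end{equation}
So if $\phi(\zeta)=\int\log|\zeta-z|\,d\nu(z)$ is the potential of a finitely supported measure, then
\begin{equation}\label{E:potential}
\kappa(w)=\Bigl|\int\frac{d\nu(z)}{(w-z)^2}\Bigr|,\qquad\tau(w)\le\int\frac{d\nu(z)}{|w-z|^2}.
\end{equation}

Since $\tau+\kappa^2/\tau=2\kappa+(\tau-\kappa)^2/\tau$, our first lemma bounds $\int\kappa$ with an explicit remainder. It serves as an infinitesimal form of Astala's inequality. The proof uses the Alexandrov--Bakelman--Pucci method of sliding paraboloids \cite{CC95}. Compare the Hessian estimates of \cite{ASS12} and the quasiconvex functions of \cite{Sv92}.

\begin{lemma}\label{L:ABP}
Let $\phi$ be the potential of a finitely supported probability measure, let $T>1$, and let $\Omega\subset\{\tau\le T\}$ be measurable. Then
\[
\int_\Omega\Bigl(\tau+\frac{\kappa^2}\tau\Bigr)\le2\pi\log T+2\pi+2|\Omega|.
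\]
\end{lemma}

\begin{proof}
Fix $t>0$. The map $\Psi(w):=tw-\nabla\phi(w)$ is smooth off $S$, with Jacobian $t^2-\kappa^2$. For any $p\in\mC$, the function $\frac t2|\zeta|^2-\phi(\zeta)-p\cdot\zeta$ attains its minimum at some $w\notin S$. At this point $\Psi(w)=p$ and $\tau(w)\le t$. Thus $\Psi$ maps $\{\tau\le t\}$ onto $\mC$.

Near infinity, $|\Psi(w)|=t|w|-1/|w|+O(|w|^{-2})$. For large $\ell$, the image of $\{\tau\le t\}\cap D(0,\ell)$ therefore contains a disk of radius $t\ell-1/\ell-O(\ell^{-2})$. By the area formula,
\[
\int_{\{\tau\le t\}\cap D(0,\ell)}(t^2-\kappa^2)\ge\pi t^2\ell^2-2\pi t-o(1).
\]
Letting $\ell\to\infty$ gives
\begin{equation}\label{E:level}
t^2\,|\{\tau>t\}|+\int_{\{\tau\le t\}}\kappa^2\le2\pi t.
\end{equation}
Divide by $t^2$ and integrate over $1\le t\le T$. By Fubini's theorem,
\[
\int_{\Omega\cap\{\tau\ge1\}}\Bigl(\tau-1+\frac{\kappa^2}\tau-\frac{\kappa^2}T\Bigr)\le2\pi\log T.
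\]
Finally, $\int_\Omega\kappa^2/T\le2\pi$ by \eqref{E:level}, and $\tau+\kappa^2/\tau\le2$ where $\tau<1$.
\end{proof}

Next we describe what happens when the remainder vanishes.

\begin{lemma}\label{L:rigid}
Suppose that $S$ has zero area and at least two points, and that $\tau=\kappa$ on $\mC\setminus S$. Then a M\"obius image of $S\cup\{\infty\}$ contains the residual set of a disk packing.
\end{lemma}

\begin{proof}
\emph{Step 1: each component $U$ of $\mC\setminus S$ is a round annulus or a strip.} Here the radii of an annulus may be $0$ or $\infty$, and half-planes count as strips.

We have $|q|=\tau>0$ on $U$. Given $w\in U$, choose $\xi$ with $|\xi|=1$ and $q(w)\xi^2=\kappa(w)$. For small real $x$,
\[
\phi(w+x\xi)=\phi(w)+x\nabla\phi(w)\cdot\xi+\tfrac12\kappa(w)x^2+\tfrac16\re\bigl(q'(w)\xi^3\bigr)x^3+O(x^4).
\]
Since \eqref{E:paraboloid} holds with $t=\kappa(w)$, the cubic term vanishes. Hence the holomorphic function $(q')^2/q^3$, whose value at $w$ is $(q'(w)\xi^3)^2/\kappa(w)^3$, takes values in $(-\infty,0]$. It is therefore constant. So locally $q^{-1/2}$ has a constant, purely imaginary derivative. It follows that on $U$ either $q(w)=-c/(w-w_0)^2$ with $c>0$, or $q$ is constant.

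In the first case, $\phi$ agrees on $U$ with $h(\zeta):=c\log|\zeta-w_0|+l(\zeta)$, where $l$ is real affine. By \eqref{E:log}, the right side of \eqref{E:paraboloid}, with $t=\kappa(w)$, equals $h$ on the whole circle through $w$ centered at $w_0$. Thus $\phi\le h$ on the annulus $U'$ swept out by these circles as $w$ ranges over $U$. By the maximum principle $\phi=h$ on $U'$, and so $U=U'$.

In the second case, after a rotation, $\phi$ agrees on $U$ with $h(x+iy):=\frac c2(x^2-y^2)+l(x+iy)$, where $c>0$. For $w=x_0+iy_0$ the right side of \eqref{E:paraboloid} is $h+c(y-y_0)^2$. The same argument shows that $U$ is a horizontal strip.

Thus $\mC\setminus S$ is partitioned into circles and lines, which we call \textit{leaves}. Also $S$ is infinite, since the complement of a finite set with at least two points is neither an annulus nor a strip.

\emph{Step 2: three marked points.} Fix $w_1\notin S$ and put $t_1:=\tau(w_1)$. On a straight leaf $\tau=c\le t_1$, as we see by comparing the growth of $\phi$ along the leaf with \eqref{E:paraboloid} at $w_1$. If $w$ lies on a circular leaf of radius $\rho$, then $c=\nu(D(w_0,\rho))$ by the divergence theorem. So \eqref{E:mass} at $w_1$ gives
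\[
\tau(w)=c/\rho^2\le4t_1\bigl(2+|w-w_1|/\rho\bigr)^2.
\]
Using \eqref{E:mass} again, we obtain the following.
\begin{itemize}
\item[$(*)$] If $p\in\mC$ is a limit of points lying on leaves whose diameters are bounded below, then $\sup_{\rho>0}\nu(D(p,\rho))/\rho^2<\infty$.
\end{itemize}
Since $\nu$ is singular, this supremum is infinite at $\nu$-almost every $p$, hence on a dense subset of $S$. Mark three points of $S$ at which it is infinite.

\emph{Step 3: the packing.} Each leaf $L$ bounds two open disks of $\hC$. Exactly one of them, call it $V_L$, contains at most one marked point. Distinct leaves $L,L'$ do not cross, and the disks opposite to $V_L$ and $V_{L'}$ share a marked point. Hence $V_L$ and $V_{L'}$ are nested or disjoint.

It follows that each component of $V:=\bigcup_LV_L$ is the union of an increasing sequence of disks $V_{L_n}$. This union omits two marked points. It is therefore a round disk of $\hC$, and the leaves $L_n$ converge to its boundary. Moreover $V\supset\mC\setminus S$, because $L\subset V_{L'}$ when $L'$ is a leaf of the same annulus or strip on the side opposite to $V_L$.

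In particular $\hC\setminus V$ has zero area, so $V$ is not a single disk. If it had two components, these would be the two sides of a circle. That circle would contain a marked point and would be a limit of leaves, contrary to $(*)$. So $V$ has at least three components. A M\"obius map sending one of them to $\hC\setminus\overline\mD$ sends the others to a disk packing. Its residual set lies in the image of $S\cup\{\infty\}$.
\end{proof}

We now pass from near equality in Lemma \ref{L:ABP} to the hypothesis of Lemma \ref{L:rigid}. To do so we magnify at a point and a scale chosen by averaging, in the spirit of Furstenberg \cite{Fu08}.

Fix $X\subset\mC$ with $\dim_AX<2$, and fix $M\ge1$. Let $Q\subset\oD(0,M)$ be an $r$-separated set of $N\ge2$ points that is similar to a subset of $X$. For fixed $t\in(\dim_AX,2)$, a disk of radius $2^jr$, $j\ge0$, contains at most $C2^{jt}$ points of $Q$. Summing over $j$ gives
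\begin{equation}\label{E:T}
\frac1N\sum_{z\in Q,\ |w-z|>r}\frac1{|w-z|^2}\le T:=\frac{C}{Nr^2}\qquad(w\in\mC).
\end{equation}
Here $C$ depends only on $X$ and $M$, and we take it large enough that $T>1$. Let $\nu$ be the uniform probability measure on $Q$, let $\phi$ be its potential, and put
\[
\Omega:=\{w\in D(0,2M):\dist(w,Q)>r\}.
\]

\begin{proposition}\label{P:blowup}
Suppose that, for some $\beta>0$ and some sequence of such sets $Q$ with $N\to\infty$, we have $r=N^{-\beta+o(1)}$ and
\begin{equation}\label{E:near}
\int_\Omega\kappa\ge\bigl(\pi(2\beta-1)-o(1)\bigr)\log N.
\end{equation}
Then some disk packing has a residual set $G$ with $\dim_AG\le\dim_AX$.
\end{proposition}

\begin{proof}
All constants are independent of the term of the sequence. By \eqref{E:potential} and \eqref{E:T}, $\tau\le T$ on $\Omega$. Also $\log T=(2\beta-1+o(1))\log N$. Lemma \ref{L:ABP} and \eqref{E:near} give $\int_\Omega(\tau-\kappa)^2/\tau=o(\log N)$. By Lemma \ref{L:ABP} again and the Cauchy--Schwarz inequality,
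\begin{equation}\label{E:defect}
\int_\Omega\tau\le C\log N,\qquad\int_\Omega(\tau-\kappa)=o(\log N).
\end{equation}

\emph{Step 1: averaging.} For $x\in Q$, $R\in2^{\mZ}$ and $A\ge2$, put
\[
m(x,R):=\nu(D(x,R)),\qquad W_A(x,R):=\{w\in D(x,AR):\dist(w,Q)>R/A\}.
\]
Dividing the plane into squares of side $R/2$ shows that, for any $R>0$,
\begin{equation}\label{E:squares}
\int_{\oD(w,\rho)}\frac{d\nu(x)}{\nu(D(x,R))}\le C(\rho/R)^2\qquad(w\in\mC,\ \rho\ge R).
\end{equation}
If $w\in W_A(x,R)$, then $R/A<\dist(w,Q)<AR$. For given $w$ this allows only $O(\log A)$ dyadic values of $R$. Hence, for every measurable $g\ge0$,
\begin{equation}\label{E:average}
\sum_{R\in2^\mZ}\int\Bigl(\frac1{m(x,R)}\int_{W_A(x,R)}g\Bigr)d\nu(x)\le CA^3\int_\mC g.
\end{equation}

The points of $D(x,R)$ within distance $R/A$ of $Q$ form a set of area at most $CA^{t-2}R^2$. So we can fix $A_0$ such that $|W_{A_0}(x,R)|\ge R^2$ always holds. Now let $A\ge A_0$ tend to infinity along the sequence, so slowly that
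\[
\log A=o(\log N),\qquad A^4\int_\Omega(\tau-\kappa)\le\log N
\]
for large $N$. Let $\mathcal R$ be the set of $R\in2^\mZ$ with $Ar\le R\le1/A$. For $R\in\mathcal R$ we have $W_{A_0}\subset W_A\subset\Omega$. Define three functions of $(x,R)$ by
\[
I:=\frac1m\int_{W_{A_0}}\tau,\qquad J:=\frac1m\int_{W_A}(\tau-\kappa),\qquad
\sigma:=\frac{\nu\bigl(D(x,4R)\setminus D(x,2R)\bigr)}m.
\]
By \eqref{E:defect} and \eqref{E:average},
\begin{equation}\label{E:upper}
\sum_{R\in\mathcal R}\int(I+AJ)\,d\nu\le C\log N.
\end{equation}

On the other hand, $\sqrt\sigma\ge\log(1+\sigma)\ge\log\bigl(m(x,4R)/m(x,2R)\bigr)$, and these logarithms telescope. Thus, for large $N$,
\begin{equation}\label{E:entropy}
\sum_{R\in\mathcal R}\int\sqrt\sigma\,d\nu\ge\int\log\frac{\nu(D(x,1/A))}{\nu(D(x,4Ar))}\,d\nu(x)\ge\log N-C\log A\ge\tfrac12\log N.
\end{equation}
For the second inequality, the denominator is at most $CA^2/N$ by separation, and the numerator is handled by Jensen's inequality and \eqref{E:squares}.

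\emph{Step 2: choice of a point and a scale.} By \eqref{E:upper} and \eqref{E:entropy}, some $(x,R)\in Q\times\mathcal R$ satisfies $I+AJ\le C\sqrt\sigma$. Since $|W_{A_0}|\ge R^2$, there is a point $w_*\in W_{A_0}$ with $\tau(w_*)\le Im/R^2$. By \eqref{E:mass},
\[
(1+\sigma)m\le\nu\bigl(D(w_*,(A_0+4)R)\bigr)\le CIm.
\]
So $1+\sigma\le CI\le C\sqrt\sigma$. Consequently
\begin{equation}\label{E:good}
1/C\le\sigma\le C,\qquad I\le C,\qquad J\le C/A\to0.
\end{equation}

\emph{Step 3: the limit.} Let $\zeta_*:=(w_*-x)/R$, so that $|\zeta_*|<A_0$. Let $\tilde\phi$ be the function $\zeta\mapsto\phi(x+R\zeta)/m$ minus its affine tangent at $\zeta_*$. Its Riesz measure $\tilde\nu$ is carried by $\tilde Q:=(Q-x)/R$. We have $\tilde\tau(\zeta)=R^2\tau(x+R\zeta)/m$, and similarly for $\tilde\kappa$. By \eqref{E:good},
\[
\tilde\phi(\zeta)\le C|\zeta-\zeta_*|^2,\qquad\tilde\phi(\zeta_*)=0.
\]
A sequence of subharmonic functions that is locally uniformly bounded above, and does not tend to $-\infty$ locally uniformly, has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function \cite[Theorem 4.1.9]{Ho90}. So we may assume that $\tilde\phi\to\phi_\infty$ in $L^1_{\rm loc}$. Then $\tilde\nu$ converges weakly to the Riesz measure $\nu_\infty$ of $\phi_\infty$.

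We may also assume that the sets $\tilde Q$ converge in the Hausdorff metric of $\hC$. Let $Y$ be the part of the limit in $\mC$. For each $t'>\dim_AX$, the sets $\tilde Q$ are $(C,t')$-homogeneous with a common constant. Approximating finite separated subsets of $Y$, we get $\dim_AY\le\dim_AX<2$. In particular $|Y|=0$.

The support $S$ of $\nu_\infty$ lies in $Y$. It has at least two points, because $\nu_\infty(\overline\mD)\ge1$ and $\nu_\infty(\{2\le|\zeta|\le4\})\ge1/C$.

Near each compact subset of $\mC\setminus Y$, the functions $\tilde\phi$ are eventually harmonic, so they converge there with all their derivatives. Such a compact set eventually lies in $(W_A-x)/R$, over which $\tilde\tau-\tilde\kappa$ has integral $J\to0$. Along a subsequence, therefore, $\tilde\tau\to\kappa_\infty$ almost everywhere.

Passing to the limit in \eqref{E:paraboloid}, we find that for almost every $w$ the function $\phi_\infty$ satisfies \eqref{E:paraboloid}, with $t=\kappa_\infty(w)$, for almost every $\zeta$. The sub-mean value property extends this to all $\zeta$, and continuity extends it to all $w\notin S$. Thus $\phi_\infty$ satisfies the hypotheses of Lemma \ref{L:rigid}. That lemma and Lemma \ref{L:annuli} give a residual set $G$ with $\dim_AG\le\dim_AS\le\dim_AX$.
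\end{proof}

\section{Proof of Theorem \ref{T:necessary}}\label{S:necessary}

By a \textit{Poisson kernel} we mean a function $c\re\frac{\xi+\lambda}{\xi-\lambda}$ with $c>0$ and $|\xi|=1$. This class is invariant under automorphisms of $\mD$. By the Herglotz representation, it consists of the positive harmonic functions for which equality holds in \eqref{E:harnack} at some pair of distinct points.

\begin{lemma}\label{L:poisson}
Suppose that a moving bounded set $E$ has an exponent $b$ such that $b-1/2$ is a Poisson kernel. Let $\lambda_*\in\mD$ satisfy $\dim_AE_{\lambda_*}<2$. Then some disk packing has a residual set $G$ with $\dim_AG\le\dim_AE_{\lambda_*}$.
\end{lemma}

\begin{proof}
Put $\beta:=b(\lambda_*)$ and let $\omega$ be an automorphism of $\mD$ with $\omega(0)=\lambda_*$. Since $b\circ\omega-1/2$ is a Poisson kernel,
\begin{equation}\label{E:gradient}
|\nabla(b\circ\omega)(0)|=2\beta-1.
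\end{equation}

Let $Q_n\subset P_n$ be sets defining the exponent $b$, and let $x,y$ be the diametral points chosen in $P_n$. Put
\[
F_\lambda:=\frac{f_\lambda-f_\lambda(x)}{f_\lambda(y)-f_\lambda(x)},\qquad g_\lambda:=F_{\omega(\lambda)}\circ F_{\lambda_*}^{-1}.
\]
Then $g$ is a normalized holomorphic motion, depending on $n$. We identify each point of $P_n$ with its image under $F_{\lambda_*}$, and write $P,Q$ for the images of $P_n,Q_n$. With this convention,
\begin{equation}\label{E:bg}
b_{P_n,z}(\omega(\lambda))\log\#P=-\log|g_\lambda(z)-g_\lambda(z^*)|.
\end{equation}

Let $N:=\#Q$ and $r:=\min_{z\in Q}\dist(z,P\setminus\{z\})$. By \eqref{E:sizes}, $P\subset\oD(0,M)$ for some $M\ge1$ independent of $n$, and
\[
r=N^{-\beta+o(1)},\qquad r\le|z-z^*|\le rN^{o(1)}\quad\text{uniformly for }z\in Q.
\]
The set $Q$ is $r$-separated and similar to a subset of $X:=E_{\lambda_*}$. By Proposition \ref{P:blowup}, it remains to verify \eqref{E:near}.

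For $z\in Q$, let $k_z(w):=(w-z)^{-2}$ if $|w-z|>r$ and $|w|<2M$, and let $k_z(w):=0$ otherwise. With $\ell:=|z-z^*|$, we claim that
\begin{equation}\label{E:kernel}
\int_\mC\Bigl|\frac1{(w-z)(w-z^*)}-\frac1{w(w-1)}-k_z(w)\Bigr|\le C+2\pi\log\frac{2\ell}r=o(\log N).
\end{equation}
For $|w|\ge2M$ the integrand is $O(|w|^{-3})$. On $D(0,2M)$ the second fraction has bounded $L^1$ norm. The first fraction has bounded $L^1$ norm on $D(z,2\ell)$, and outside this disk it differs from $(w-z)^{-2}$ by at most $2\ell|w-z|^{-3}$. Finally, the integral of $|k_z|$ over $D(z,2\ell)$ is at most $2\pi\log(2\ell/r)$. This proves \eqref{E:kernel}.

Differentiate \eqref{E:bg} at $\lambda=0$, using \eqref{E:variation} for the motion $g$, and average over $z\in Q$. The gradients of $b_{P_n,z}\circ\omega$ at $0$ converge to that of $b\circ\omega$, uniformly in $z\in Q$, and $\log\#P\sim\log N$. So \eqref{E:gradient}, \eqref{E:kernel} and $\|\mu\|_\infty\le1$ give
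\[
(2\beta-1-o(1))\log N\le\frac1\pi\int_{D(0,2M)}\Bigl|\frac1N\sum_{z\in Q}k_z\Bigr|.
\]
On $\Omega$ the integrand equals $\kappa$, by \eqref{E:potential}. The rest of $D(0,2M)$ has area at most $\pi Nr^2$, so by \eqref{E:T} it contributes $O(1)$. This proves \eqref{E:near}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:necessary}]
Since $d(0)>0$, Lemma \ref{L:exponents} shows that exponents exist and that $1/d$ is their infimum. Hence $1/d$ is inf-harmonic.

Suppose that $d$ is extremal, with equality in \eqref{E:harnack} at $\lambda_0\ne\lambda_1$. By Lemma \ref{L:exponents} there is an exponent $b\ge1/d$ with $b(\lambda_0)=1/d(\lambda_0)$. Then
\[
b(\lambda_1)-\tfrac12\ge v(\lambda_1)=\frac{1+\varrho}{1-\varrho}\bigl(b(\lambda_0)-\tfrac12\bigr).
\]
So $b-1/2$ is a Poisson kernel, and Lemma \ref{L:poisson} applies at every point of $\mD$.
\end{proof}

\begin{remark}
Strict inequality in \eqref{E:harnack} does not guarantee that $d$ occurs. Let $h$ be a Poisson kernel and put
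\[
1/d:=\inf_{n\ge1}h_n,\qquad h_n:=\tfrac12+(1-2^{-n})h+4^{-n}.
\]
At each point the infimum is attained, by any $n$ for which $2^{-n}$ is closest to $h/2$. No $h_n-1/2$ is a Poisson kernel, so $d$ is not extremal.

Suppose that $d(\lambda)=\dim_AE_\lambda$ for some moving bounded set. Each $h_n$ agrees with $1/d$ on a non-empty open set. An exponent touching $1/d$ in that set equals $h_n$, by the minimum principle. A diagonal argument shows that locally uniform limits of exponents are exponents, so $1/2+h$ is one. Lemma \ref{L:poisson} then gives $d\ge\gamma$, whereas $\inf d=0$.
\end{remark}

\section{Proof of Theorem \ref{T:sufficient}}\label{S:sufficient}

We place a shrunken copy of the whole set concentrically in each disk of a packing. The arrangement is that of the coated disk assemblages of Hashin and Shtrikman \cite{HS62}, iterated. Assouad dimension is not countably stable, so we need a covering estimate with uniform constants.

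\begin{lemma}\label{L:IFS}
Let $D_j=D(c_j,r_j)$ be a disk packing with residual set $G$, and let $t>0$. Assume that the packing is finite or that $t>\dim_AG$. Let $\eta<1$, and let $\psi_j(z):=c_j+\rho_jz$, where
\[
0<|\rho_j|\le\eta r_j,\qquad\sum_j|\rho_j|^t\le\eta.
\]
Then the set $X$ of all points $\psi_{j_1}\circ\dots\circ\psi_{j_n}(1)$, $n\ge0$, is $(C,t)$-homogeneous, with $C$ depending only on $t$, $\eta$ and the packing.
\end{lemma}

\begin{proof}
We first check that $Z:=\{1\}\cup\{c_j\}_j$ is $(C,t)$-homogeneous, and that every closed disk $B$ of radius $R$ satisfies
\begin{equation}\label{E:carleson}
\sum_{D_j\subset B}r_j^t\le CR^t.
\end{equation}
Both claims are clear for a finite packing. Otherwise, fix $t'\in(\dim_AG,t)$. We have $\partial D_j\subset G$, and a disk of radius $\rho$ meets a bounded number of the circles $\partial D_j$ with $\rho<r_j\le2\rho$. So at most $C(R/\rho)^{t'}$ disks of this size lie in $B$. Summing over dyadic $\rho\le R$ gives \eqref{E:carleson}. Now consider the centers $c_j\in B$, and let $r\le R$. Those with $r_j\le r/2$ lie within $r/2$ of $G$. Those with $r/2<r_j\le2R$ number at most $C(R/r)^t$, by \eqref{E:carleson}. At most one has $r_j>2R$. Hence $Z$ is $(C,t)$-homogeneous.

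We have $X\subset\overline\mD$ and $X=\{1\}\cup\bigcup_j\psi_j(X)$. The pieces $\psi_j(X)$ with $|\rho_j|\le r/2$ lie within $r/2$ of $Z$. Thus
\[
N_r(X)\le C_1r^{-t}+\sum_{|\rho_j|>r/2}N_{r/|\rho_j|}(X)\qquad(0<r\le1).
\]
Put $C_2:=\max\{2^t,C_1/(1-\eta)\}$. Induction on $n$ shows that $N_r(X)\le C_2r^{-t}$ for $\eta^n\le r\le2$. So this bound holds for all $r\le2$.

Now let $B$ be a closed disk of radius $R\ge r$. Suppose that $B$ meets a piece $\psi_j(X)$ with $(1-\eta)r_j>2R$. Then $B\subset D_j$, so $X\cap B=\psi_j(X\cap\psi_j^{-1}(B))$. We may then replace $B$ by $\psi_j^{-1}(B)$ and $r$ by $r/|\rho_j|$. This preserves both $N_r(X\cap B)$ and $R/r$, and it multiplies $R$ by at least $1/\eta$.

After finitely many such steps, every piece meeting $B$ has $r_j\le2R/(1-\eta)$. The corresponding disks $D_j$ lie in the concentric disk $B'$ of radius $5R/(1-\eta)$. Treating the pieces with $|\rho_j|\le r/2$ as before, and using \eqref{E:carleson}, we get
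\[
N_r(X\cap B)\le C(R/r)^t+C_2\sum_{D_j\subset B'}(|\rho_j|/r)^t\le C(R/r)^t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sufficient}]
Write $u:=1/d=\inf_{m\ge1}\re H_m$ with each $H_m$ holomorphic on $\mD$. A countable family suffices by separability. If $u=1/2$ somewhere, then $u\equiv1/2$ by Harnack's inequality, and we take $E=\overline\mD$. So assume that $u>1/2$.

We choose a packing and weights $p_j\in(0,1)$ such that
\begin{equation}\label{E:weights}
\sum_jp_j=1,\qquad\sup_j\,p_j^{u(\lambda)}/r_j<1\quad(\lambda\in\mD).
\end{equation}
If $\sup d<2$, then $u\ge1/2+\varepsilon$ for some $\varepsilon>0$. In this case take $n^2$ disjoint disks of radius $1/(2n)$ in $\mD$, where $n^{2\varepsilon}\ge4$, and put $p_j:=n^{-2}$. Otherwise take the packing in the hypothesis and put $p_j:=r_j^2$. Its residual set has zero area, since $\dim_AG<2$, so $\sum p_j=1$. Also $p_j^u/r_j\le(\max_ir_i)^{2u-1}<1$.

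Let $X_m(\lambda)$ be the set of Lemma \ref{L:IFS} with $\rho_j:=p_j^{H_m(\lambda)}$. By \eqref{E:weights}, $\psi_j(\overline\mD)\subset D_j$. These sets are disjoint and omit $1$, so distinct words $j_1\dots j_n$ give distinct points. Each point is holomorphic in $\lambda$. Hence
\[
Y_\lambda:=\bigcup_{m\ge1}\bigl(2^{-m}+2^{-m-2}X_m(\lambda)\bigr)
\]
is a holomorphic motion of $Y_0$ that avoids $0$, $1$ and $\infty$. Extend it to a normalized motion of $\hC$, and let $E:=\overline{Y_0}$. Then $E_\lambda=\overline{Y_\lambda}$, which has the same Assouad dimension as $Y_\lambda$.

Fix $\lambda$ and $t>d(\lambda)$. For every $m$ we have $|\rho_j|\le p_j^{u(\lambda)}$, and $\sum_jp_j^{tu(\lambda)}<1$. Together with \eqref{E:weights}, this shows that Lemma \ref{L:IFS} applies with $\eta$ independent of $m$. So the sets $X_m(\lambda)$ are $(C,t)$-homogeneous with a common constant. Each annulus in Lemma \ref{L:annuli} meets at most two of the pieces of $Y_\lambda$, and that lemma gives $\dim_AE_\lambda\le t$.

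Conversely, let $0<s<d(\lambda)$ and choose $m$ with $s\re H_m(\lambda)<1$. Then $\sum_j|\rho_j|^s>1$, so the same holds for a finite subsum. The corresponding maps $\psi_j$ send $\overline\mD$ to disjoint subdisks. Their attractor lies in the closure of $X_m(\lambda)$, and it has Hausdorff dimension greater than $s$ by the Moran--Hutchinson formula \cite{Hu81}. Hence $\dim_AE_\lambda\ge s$, and we conclude that $\dim_AE_\lambda=d(\lambda)$.
\end{proof}

\section{Applications to quasiconformal mappings}\label{S:qc}

It remains to combine Theorems \ref{T:necessary} and \ref{T:sufficient}.

\begin{proof}[Proof of Corollary \ref{C:threshold}]
Theorem \ref{T:sufficient} shows that (iii) implies (i).

Assume (i), and apply it to the function $d:\mD\to[s,2)$ given by
\[
\frac1{d(\lambda)}=\frac12+\Bigl(\frac1s-\frac12\Bigr)\min\Bigl\{1,\ \re\frac{1-\lambda}{1+\lambda}\Bigr\}.
\]
The minimum equals $1$ at $\lambda=0$ and $1/K$ at $\lambda=k$. So the resulting set $E$ and the $k$-quasiconformal map $F:=f_k$ satisfy (ii).

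Assume (ii). After composing $F$ with a similarity, we have $F=f_k$ for some holomorphic motion. By Theorem \ref{T:necessary}, the function $d(\lambda):=\dim_AE_\lambda$ has an inf-harmonic reciprocal. Since $d(0)<2$, Harnack's inequality gives $d<2$ on $\mD$. The identity in (ii) is equality in \eqref{E:harnack} with $\lambda_0=k$ and $\lambda_1=0$. So $d$ is extremal, and Theorem \ref{T:necessary} at $\lambda=0$ gives (iii).
\end{proof}

\end{document}
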